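\documentclass{article}

\usepackage{amsmath,amssymb}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\demph}[1]{\textbf{\textup{#1}}}
\newcommand{\done}{\hfill\ensuremath{\Box}}
\newenvironment{proof}{\begin{trivlist}\item\textbf{Proof}\ }{\end{trivlist}}
\newtheorem{lemma}{Lemma}

\title{Two small operads with the same monad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Leinster proved that a non-symmetric operad of sets is not determined up to
isomorphism by its monad.  I give a simpler proof, using a pair of operads
with two operations in each positive arity.  A single equation tells them
apart.
\end{abstract}

\section*{Introduction}

An operad describes a kind of algebraic structure, and so does the monad
that it induces.  But a non-symmetric operad also puts the inputs of each
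operation in order, and the monad need not remember that order.
Leinster~\cite{Lei} made this precise in the following theorem.  Here and
below, operads are non-symmetric operads of sets.
\begin{quote}
\textbf{Theorem}\ \emph{There are operads $P$ and $Q$ that are not
isomorphic, but whose induced monads on $\Set$ are isomorphic.}
\end{quote}

Leinster's proof, the only earlier one that I know, has two steps.  The
first is that reversing the order of inputs does not change the monad.  The
second, where the work lies, is to find an operad that reversal does
change.  His example consists of tuples of continuous order-preserving
self-maps of $[0,1)$.  To distinguish it from its reverse, he characterizes
constant maps and jointly surjective tuples in operadic terms, and then
exploits the fact that the interval has a least element but no greatest.

The second step can be done with much less.  For $n \geq 1$, let the $n$-ary
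operations of $P$ and $Q$ be, respectively, the functions $\Z^n \to \Z$
given by
\[
(x_1, \ldots, x_n) \mapsto \pm x_1
\qquad\text{and}\qquad
(x_1, \ldots, x_n) \mapsto \pm x_n.
\]
Every binary operation of $P$ ignores its second input, and those of $Q$ do
not.  This can be said by an equation, so $P \not\cong Q$.

The first step is Leinster's, and is proved in full in
Section~\ref{sec:rev}.  I also borrow from him the idea of testing a binary
operation by putting a unary one into one of its inputs.
Section~\ref{sec:example} treats the example and finishes the proof.
Section~\ref{sec:remarks}, on which the proof does not depend, discusses
minimality, variants and related constructions.

\section{Reversing the inputs}
\label{sec:rev}

I recall the monad of an operad and check that it is unaffected by reversal.

For an operad $P$ and a set $X$, put
$S_P X = \coprod_{n \geq 0} P(n) \times X^n$.  Write its elements as
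$\theta[w]$, where $\theta \in P(n)$ and $w$ is a word of length $n$ in $X$.
The monad induced by $P$ is $S_P$, with unit $x \mapsto \id[x]$ and
multiplication
\[
\mu^P \colon\
\theta\bigl[\theta_1[w_1], \ldots, \theta_n[w_n]\bigr]
\ \longmapsto\
\bigl(\theta \circ_P (\theta_1, \ldots, \theta_n)\bigr)[w_1 \cdots w_n].
\]
An operad $Q$ is the \demph{reverse} of $P$ if it has the same sets of
operations and the same identity, and its composition satisfies
\[
\theta \circ_Q (\theta_n, \ldots, \theta_1)
=
\theta \circ_P (\theta_1, \ldots, \theta_n).
\]

\begin{lemma}[Leinster]
\label{lem:rev}
If $Q$ is the reverse of $P$ then the monads $S_P$ and $S_Q$ are isomorphic.
\end{lemma}

\begin{proof}
Let $\overline{w}$ be the word $w$ read backwards.  The formula
$\iota_X(\theta[w]) = \theta[\overline{w}]$ defines a bijection
$S_P X \to S_Q X$ that is natural in $X$ and fixes each $\id[x]$.  It remains
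to check multiplication.  Take
$z = \theta\bigl[\theta_1[w_1], \ldots, \theta_n[w_n]\bigr] \in S_P S_P X$.
Applying $\iota$ at both levels and then $\mu^Q$ gives
\begin{align*}
\mu^Q \Bigl( \theta\bigl[\theta_n[\overline{w_n}], \ldots,
  \theta_1[\overline{w_1}]\bigr] \Bigr)
&= \bigl(\theta \circ_Q (\theta_n, \ldots, \theta_1)\bigr)
  [\overline{w_n} \cdots \overline{w_1}] \\
&= \bigl(\theta \circ_P (\theta_1, \ldots, \theta_n)\bigr)
  [\overline{w_1 \cdots w_n}],
\end{align*}
which is $\iota_X(\mu^P(z))$. \done
\end{proof}

\section{The example}
\label{sec:example}

Put $P(0) = Q(0) = \emptyset$, and $P(n) = Q(n) = \{1, -1\}$ for $n \geq 1$.
In both cases take the identity to be $1$ in arity one, and define
composition by multiplying signs:
\[
a \circ_P (a_1, \ldots, a_n) = a a_1,
\qquad
a \circ_Q (a_1, \ldots, a_n) = a a_n.
\]
Identify $a \in P(n)$ with the function $(x_1, \ldots, x_n) \mapsto a x_1$
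on $\Z^n$, and $a \in Q(n)$ with the function
$(x_1, \ldots, x_n) \mapsto a x_n$.  Then the identities are the identity
function and the two compositions are ordinary substitution of functions.
Hence $P$ and $Q$ are operads.

The two formulas show that $Q$ is the reverse of $P$, so their monads are
isomorphic by Lemma~\ref{lem:rev}.

Now consider the following condition on an operad, which is invariant under
isomorphism:
\begin{equation}
\label{eq:test}
a \circ (\id, u) = a
\quad \text{for every binary operation $a$ and unary operation $u$.}
\end{equation}
It holds in $P$, where the left-hand side is $a \cdot 1$.  It fails in $Q$,
where the left-hand side is $au$ and we may take $u = -1$.  So
$P \not\cong Q$, and the theorem is proved. \done

\section{Further remarks}
\label{sec:remarks}

The bound of two operations per arity cannot be lowered.  For any operad
$R$, the fibre of $S_R\{0,1\} \to S_R\{*\}$ over
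$\theta[*, \ldots, *]$ has $2^n$ elements when $\theta \in R(n)$.  Thus
$|R(n)|$ is the number of fibres of size $2^n$, and an isomorphism
$S_R \cong S_{R'}$ forces $|R(n)| = |R'(n)|$ for all $n$.  If these numbers
are all at most $1$ then the unique bijections $R(n) \to R'(n)$
automatically preserve identity and composition, so $R \cong R'$.

Nothing depends on the absence of nullary operations.  For an example with
exactly one, as in~\cite{Lei}, let $P(n)$ consist of the zero function
$\Z^n \to \Z$ together with, if $n \geq 1$, the first projection.  Define $Q$
likewise with the last projection.  Both families are closed under
substitution.  Once the first projection is matched with the last, $Q$ is
the reverse of $P$.  Again~\eqref{eq:test} holds in $P$, and it fails in $Q$
when $a$ is the projection and $u$ is zero.

Nor is a non-trivial unary operation needed.  Deleting $-1$ from $P(1)$ and
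$Q(1)$ in Section~\ref{sec:example} leaves a pair of suboperads, each the
reverse of the other.  For binary operations $a$ and $b$, the composite
$a \circ (\id, b)$ is independent of $b$ in the first but not in the second,
so they are not isomorphic.

Finally, the ingredients of the example have appeared in other settings.
Giraudo~\cite{Gir} constructs from any monoid $M$ an operad whose operations
are the nonempty words in $M$.  For $M = \{1, -1\}$, the operads $P$ and $Q$
of Section~\ref{sec:example} are the quotients of his that retain only the
first and only the last letter of a word.  Reversal is the mirror
autoequivalence studied by Ara, Groth and Guti\'errez~\cite{AGG}, and pairs
of mutually reverse operads occur among the quotients of the magmatic operad
examined by Chenavier, Cordero and Giraudo~\cite[Section~4.1]{CCG}.

\end{document}
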